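\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[An exact trace formula for graphene]{An exact trace formula for graphene in a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the quantum graph model of graphene we express the density of states, at every energy and every magnetic flux $h$, through a quantum walk with flux $4\pi^2/h$. The two parameters of the walk are scattering data of an explicit difference equation, and we find their complete asymptotics as $h\to0$. This extends the Landau level formula of Becker and Zworski from a neighbourhood of a Dirac energy to the whole spectrum. It also gives the exact order of the remainder on $C^\alpha$: $h^{1+\alpha}e^{-\alpha S/h}$, with an explicit $S$, away from the van Hove energies, and $h^{1+\alpha}|\log h|^{1-\alpha}$ at them.
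\end{abstract}

\maketitle

\section{Introduction and statement of results}

In this paper we compute the density of states of a model of graphene in a constant magnetic field at all energies, and we determine how far it is from a sum over Landau levels.

The model is the magnetic Schr\"odinger operator $H^B$ on the hexagonal quantum graph \cite{KP}, \cite{BGP}, with the same even potential on every edge. We follow the conventions of Becker--Zworski \cite{BZ}. Thus $\rho_B(f)$ is the trace of $f(H^B)$ per unit area, $A=3\sqrt3/2$ is the area of a hexagon, and $h=AB$ is the flux. The Floquet discriminant $\Delta$ of the potential maps each Hill band $B_k$ bijectively onto $[-1,1]$. The main theorem of \cite{BZ} concerns a sufficiently small neighbourhood $I$ of a Dirac energy, that is, of a zero of $\Delta$. It states that
\begin{equation}\label{eq:BZ}
\rho_B(f)=\frac h{\pi A}\sum_{n\in\ZZ}f(z_n(h))+\cO(\|f\|_{C^\alpha}h^\infty),\qquad f\in C^\alpha_{\rm c}(I),
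\end{equation}
where the $z_n(h)$ obey a Bohr--Sommerfeld rule. We replace \eqref{eq:BZ} by an identity which has no remainder and needs neither $I$ nor $h$ to be small.

For $\gamma,x\in\RR$ consider the unitary operators on $\ell^2(\ZZ)$ given by $U_0=1$, $(U_1\psi)_k=e^{i(x+k\gamma)}\psi_k$ and $(U_2\psi)_k=\psi_{k+1}$. On $\ell^2(\ZZ;\CC^2)$ put
\begin{equation}\label{eq:QW}
J_j=\begin{pmatrix}0&U_j\\U_j^*&0\end{pmatrix},\qquad Q_\gamma=J_0+J_1+J_2,\qquad W_\gamma(\theta)=e^{i\theta J_2}e^{i\theta J_1}e^{i\theta J_0}.
\end{equation}
Let $\tau$ be the trace of a diagonal $2\times2$ block, averaged over $x$, so that $\tau(1)=2$. The effective Hamiltonian of $H^B$ is $Q_h/3$. If $N_h(\lambda)=\frac12\tau\mathbf 1_{[0,\lambda]}(Q_h^2)$ and $\mathcal D$ is the Dirichlet spectrum of an edge, then
\begin{equation}\label{eq:red}
A\rho_B(f)=\sum_{z\in\mathcal D}f(z)+\int_0^9f_\Delta\,dN_h,\qquad f_\Delta(\lambda):=\sum_{k,\pm}f\big(\Delta|_{B_k}^{-1}(\pm\sqrt\lambda/3)\big).
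\end{equation}
This is the trace formula at the end of \cite[\S4]{BZ}, evaluated by the argument principle. It is the only result of that paper which we use. The values $\lambda=0,1,9$ correspond to the Dirac energies, the van Hove energies and the band edges.

The unitary $W_\gamma(\theta)$ is a quantum walk on the hexagonal lattice. Its spectral counting function is
\begin{equation}\label{eq:cN}
\cN_\gamma(\phi,\theta)=\frac\phi\pi-\frac1\pi\tau\arg\big(1-e^{i\phi}W_\gamma(\theta)\big)
=\frac\phi\pi+\sum_{k\ge1}\frac{\Im\big(e^{ik\phi}\,\tau W_\gamma(\theta)^k\big)}{\pi k},
\end{equation}
where $|\arg|\le\pi/2$ and $\arg0=0$. Theorem \ref{t:exact} is the identity
\begin{equation}\label{eq:exact}
N_h(\lambda)=\frac h{2\pi}\,\cN_{4\pi^2/h}\big(\phi(\lambda),\theta(\lambda)\big),\qquad 0<\lambda<9,\quad 0<h\le\pi .
\end{equation}
Since $N_h$ is even and $2\pi$-periodic in $h$, this covers every flux outside $2\pi\ZZ$. The functions $\phi$ and $\theta$ are real analytic and depend on $h$. They are the scattering data of the difference equation \eqref{eq:ZS}, and are computed from convergent Fredholm series. The coefficients in \eqref{eq:cN} are elementary. For instance,
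\[
\tau W_\gamma=2\cos^3\theta,\qquad \tau W_\gamma^2=2(\cos^6\theta-3\cos^4\theta\sin^2\theta-e^{-i\gamma}\sin^6\theta).
\]

To describe the limit $h\to0$, put
\begin{equation}\label{eq:S}
L_h(\lambda)=\int\log|\lambda-\mu|\,dN_h(\mu),\qquad
S(\lambda)=\begin{cases}\pi L_0(\lambda),&0\le\lambda\le1,\\2\pi L_0(\lambda),&1\le\lambda\le9.\end{cases}
\end{equation}
Here $N_0$ is the distribution function of $|1+e^{ix}+e^{i\xi}|^2$ on the torus. Theorem \ref{t:asym} gives complete expansions of $\phi$ and $\theta$ on all of $[0,9]$. Away from $\lambda=0,1,9$ they begin with
\[
\phi=2\pi^2N_0/h+\cO(h),\qquad \log\tan\theta=\sgn(\lambda-1)\,S/h+\cO(h).
\]
So $\theta$ passes from $0$ to $\pi/2$ at the van Hove energy. At these two limiting values \eqref{eq:cN} is a step function of $\phi$, and its jumps are the Landau levels. With
\begin{equation}\label{eq:nu}
\nu_-=\frac\phi{2\pi},\qquad \nu_+=\frac{2\pi}h-\frac\phi\pi ,
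\end{equation}
we define $\rho_B^{\rm L}$ by replacing $dN_h$ in \eqref{eq:red} with
\begin{equation}\label{eq:Landau}
dN^{\rm L}=\frac h{2\pi}\Bigg(\delta_0+2\sum_{\substack{0<\lambda\le1\\ \nu_-(\lambda)\in\ZZ}}\delta_\lambda+\sum_{\substack{1<\lambda<9\\ \nu_+(\lambda)\in\frac12+\ZZ}}\delta_\lambda+m\,\delta_1\Bigg).
\end{equation}
The real number $m=\cO(1)$ is chosen to make the total mass one. Near a Dirac energy $\rho^{\rm L}_B(f)$ has the form of the sum in \eqref{eq:BZ}.

Now let $I$ be \emph{any} bounded open interval which meets a Hill band. Let $S_I$ be the minimum of $S(9\Delta(z)^2)$ over $z\in\bar I$ with $|\Delta(z)|\le1$. It vanishes exactly when $\bar I$ contains a van Hove energy. Theorem \ref{t:Landau} shows that, for $0<\alpha\le1$,
\begin{equation}\label{eq:sharp}
\sup_{0\ne f\in C^\alpha_{\rm c}(I)}\frac{|\rho_B(f)-\rho^{\rm L}_B(f)|}{\|f\|_{C^\alpha}}\asymp
\begin{cases}h^{1+\alpha}e^{-\alpha S_I/h},&S_I>0,\\ h^{1+\alpha}|\log h|^{1-\alpha},&S_I=0,\end{cases}
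\end{equation}
and that no other choice of levels does better. In particular, a Landau level formula with remainder $\cO(h^\infty)$ holds on $I$ if and only if $\bar I$ contains no van Hove energy.

Formula \eqref{eq:BZ} was extended by Becker--Han \cite{BH} to weak disorder and to fluxes near rational ones, again near the Dirac energy. See also \cite{BHJZ}, and \cite{BHJ} for the Cantor structure of the spectrum. The flux $4\pi^2/h$ appears, up to small errors, in the semiclassical renormalization of Helffer--Sj\"ostrand, who treated the saddle points of the square lattice in \cite{HS}, and in that of Kerdelhu\'e \cite{Ke} for sixfold symmetry. We know of no earlier rigorous description of the density of states of the present model, on the scale of the Landau levels, at the van Hove energy. The broadening of the levels there was observed numerically in \cite{Ni}. Widths of Landau bands near $\lambda=0$ and $\lambda=9$ were conjectured by Hatsuda \cite{Ha}. Hatsuda--Sugimoto \cite{HaS}, following \cite{HKT}, related them to quantized mirror curves.

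Several ingredients come from elsewhere. The walk $W_\gamma$ is a magnetic version of the driven lattice of \cite{KBRD}. It is equivalent to a kagome network \cite{De} of the kind introduced by Pippard \cite{Pi} to model magnetic breakdown. The monodromy matrix of a difference equation is due to Buslaev--Fedotov \cite{BF}, and the resulting product formula is used by Fedotov--Sandomirskiy \cite{FS}. Passing from a difference operator to a Cauchy kernel by means of the quantum dilogarithm is familiar from \cite{KMZ}. Our contribution is to compute the monodromy matrix exactly from two scattering coefficients and to locate their zeros and poles. The asymptotics then follow by complex analysis, without WKB constructions.

\smallskip\noindent\textbf{Notation}. Throughout, $\lambda=E^2$, $y=\Im x$ and $c(x)=2\cos(x/2)$. The standard basis of $\CC^2$ is $e_1,e_2$, and $P=e_2e_2^T$. We write $X\asymp Y$ for $Y/C\le X\le CY$. Estimates as $|y|\to\infty$ or $n\to\infty$ are for fixed $h$. Otherwise constants are independent of small $h$.

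\section{Transfer matrices}

\subsection{The effective Hamiltonian}\label{s:eff}
A diagonal unitary conjugation turns $Q_h$ into a real Jacobi matrix. Its eigenvalue equation is the restriction to $x+h\ZZ$ of
\begin{equation}\label{eq:uv}
c(x)v(x)-v(x+h)=Eu(x),\qquad c(x)u(x)-u(x-h)=Ev(x).
\end{equation}
For $\psi(x)=(u(x-h),v(x))^T$ this reads
\begin{equation}\label{eq:M}
\psi(x+h)=M(x)\psi(x),\qquad M=\frac1c\begin{pmatrix}1&E\\-E&c^2-E^2\end{pmatrix},\qquad \det M=1 .
\end{equation}

Let $x\in[0,h)$, omitting the countably many $x$ for which $c$ vanishes somewhere on $x+h\ZZ$. Given $n\ge1$, choose the integer $\ell$ with $x':=x+\ell h-2\pi n\in[0,h)$. Let $M_n=M(x+(\ell-1)h)\cdots M(x)$, and let $Q^{(n)}$ be the restriction of the Jacobi matrix to the corresponding $\ell$ cells. Write $\langle\cdot\rangle$ for the mean over $x$. Then $n^{-1}\langle\tr F(Q^{(n)})\rangle\to\frac{2\pi}h\tau F(Q_h)$ for polynomials $F$, and hence for continuous $F$.

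Up to signs and the factor $\prod_j c(x+jh)^{-1}$, the entries of $M_n$ are $\det(E-Q^{(n)})$ and the principal minors obtained by deleting one or both end sites. As $\log|c|$ has mean zero, we obtain the Thouless formula
\begin{equation}\label{eq:Th}
\lim_{n\to\infty}n^{-1}\langle\log\|M_n\|\rangle=\frac{2\pi}hL_h(\lambda),\qquad\lambda\notin[0,9].
\end{equation}
By upper semicontinuity $L_h\ge0$ on all of $\CC$, and so $dN_h$ has no atoms.

The moment $\tau Q_h^{2k}$ is an even trigonometric polynomial in $h$ of degree $\cO(k^2)$, bounded by $2\cdot9^k$. Hence $N_h\to N_0$ uniformly, and for $|\lambda|>9$ the integral $\int\log(\lambda-\mu)\,dN_h(\mu)$ is smooth and even in $h$. The function $N_0$ is analytic with $N_0'>0$ on $[0,9]\setminus\{1\}$, and $L_0$ is continuous. Jensen's formula and the factorization $|1+e^{ix}+e^{i\xi}|^2-1=c(x)c(\xi)c(x-\xi)$ give
\begin{equation}\label{eq:L0}
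S(0)=2\int_0^{2\pi/3}\log c(x)\,dx=2.0298\ldots,\qquad L_0(1)=0 .
\end{equation}
We also have $L_h(-h/C)\ge L_h(-h/C)-L_h(0)=\int\log(1+\frac h{C\mu})\,dN_h(\mu)$, while $\int\mu^{-1}dN_0=\infty$. The same argument applies at $9$. Therefore, as $h\to0$,
\begin{equation}\label{eq:Lbig}
L_h(\lambda)/h\to\infty\quad\text{uniformly for }\Re\lambda\notin(-h/C,\,9+h/C).
\end{equation}

\subsection{The quantum walk}
For complex numbers $a,a^\#,b$ with $aa^\#=1+b^2$ put
\begin{equation}\label{eq:KZ}
\begin{gathered}
K=\begin{pmatrix}a^\#&1\\1&a\end{pmatrix},\qquad Z(w)=\begin{pmatrix}(a^\#)^2&b^2w-1\\b^2w^{-1}-1&a^2\end{pmatrix},\\
\Pi_n=KZ(w_n)K\cdots KZ(w_1)K,\qquad w_k=e^{i(k-1)\gamma}w_1,\quad |w_1|=1 .
\end{gathered}
\end{equation}
We assume that no $w_k$ equals $-1$, and here $\langle\cdot\rangle$ is the mean over $w_1$. Let $W^{(n)}$ be the compression of $W=W_\gamma(\theta)$ to the cells $1,\dots,n$, with $U_1=w_k$ on cell $k$. The next lemma is a form of the Szeg\H o recursion \cite{Si}. Its use of subharmonicity follows \cite{CS}.

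\begin{lemm}\label{l:walk}
Let $\phi,\theta\in\RR$, $\sin2\theta\ne0$, $a=e^{-i\phi/3}/\cos\theta$ and $b=\tan\theta$. Then the eigenvalues of $W^{(n)}$ lie in the open unit disc. With $\log D_n:=\tr\log(1-e^{i\phi}W^{(n)})$ we have
\begin{gather}
\Pi_ne_2=a^{3n+1}D_n\,(\varrho,1)^T,\qquad|\varrho|<1,\label{eq:w1}\\
\lim_{n\to\infty}n^{-1}\langle\log\|\Pi_n\|\rangle=3\log|a|+\tau\log|1-e^{i\phi}W|\ \ge\ 2\log|b|,\label{eq:w2}\\
\lim_{n\to\infty}(\pi n)^{-1}\langle n\phi-\Im\log D_n\rangle=\cN_\gamma(\phi,\theta).\label{eq:w3}
\end{gather}
\end{lemm}

\begin{proof}
Allow $\phi$ to be complex. We have $e^{i\phi}W=\Sigma'\Sigma$ with $\Sigma=a^{-2}(1+ibJ_1)(1+ibJ_0)$ and $\Sigma'=a^{-1}(1+ibJ_2)$. List the second component of each cell before the first. Then $\Sigma$ and $\Sigma'$ are direct sums of $2\times2$ blocks, offset by one site. Compression leaves a $1\times1$ block $1/a$ of $\Sigma'$ at each end.

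We compute $D_n=\det\left(\begin{smallmatrix}1&-\Sigma'\\-\Sigma&1\end{smallmatrix}\right)$ by eliminating the sites from the left. The eliminated part is recorded by one number $\varrho$, initially $1/a$. A block with diagonal entries $r,r'$ and determinant $d$ contributes the pivot $1-r\varrho$, and replaces $\varrho$ by $\varrho'=(r'-d\varrho)/(1-r\varrho)$. For the blocks of $\Sigma$ and of $\Sigma'$, respectively, this says
\[
Z(w_k)\binom\varrho1=a^2(1-r\varrho)\binom{-\varrho'}1,\qquad K\binom{-\varrho}1=a(1-r\varrho)\binom{\varrho'}1 .
\]
The last pivot is $1-\varrho/a$, and $Ke_2=a(1/a,1)^T$. Hence $(\Pi_n)_{22}=a^{3n+1}D_n$.

For real $\phi$, conjugation exchanges the two diagonal entries of $\Pi_n$, and also the two off-diagonal ones. Moreover $\det\Pi_n=b^{4n+2}\prod|1+w_k|^2>0$. So $D_n\ne0$ and $|(\Pi_n)_{ij}/(\Pi_n)_{22}|\le1$, strictly if $i\ne j$. Since $W^{(n)}$ is a contraction, this proves the first claim and \eqref{eq:w1}.

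By the maximum principle in $e^{i\phi/3}$, the bound on the ratios persists for $\Im\phi>0$. There the power series of the logarithm gives $n^{-1}\langle\log D_n\rangle\to\tau\log(1-e^{i\phi}W)$, and the equality in \eqref{eq:w2} follows. Both sides are subharmonic in $\phi\in\CC$, so they agree on the real axis too. The inequality follows from the value of $\det\Pi_n$. It shows that the spectral measure of $W$ has no atoms, so $\cN_\gamma$ is continuous in $\phi$. Finally, the functions on the left of \eqref{eq:w3} are nondecreasing in $\phi$ and converge to $\cN_\gamma$ as distributions. Hence they converge pointwise.
\end{proof}

\begin{lemm}\label{l:mono}
If $\phi_2-\phi_1\ge3|\theta_2-\theta_1|$, then $\cN_\gamma(\phi_2,\theta_2)\ge\cN_\gamma(\phi_1,\theta_1)$. For $\gamma=4\pi^2/h$ we have, away from the jumps,
\begin{equation}\label{eq:steps}
\cN_\gamma(\phi,0)=2\lfloor\nu_-\rfloor+1,\qquad \cN_\gamma(\phi,\tfrac\pi2)=\tfrac{2\pi}h-\lfloor\nu_++\tfrac12\rfloor .
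\end{equation}
\end{lemm}

\begin{proof}
Along the segment joining the two points, $X=e^{i\phi}W$ satisfies $\dot X=iHX$ with $H\ge\dot\phi-3|\dot\theta|\ge0$ and $\tau H=2\dot\phi$. For $0<r<1$, the derivative of $\phi-\Im\tau\log(1-rX)$ is therefore $\frac12\tau\big(H\Re\frac{1+rX}{1-rX}\big)\ge0$. Now let $r\to1$. For \eqref{eq:steps}, note that $W(0)=1$, while $W(\pi/2)=-iJ_2J_1J_0$ has trace zero and square $-e^{-i\gamma}$.
\end{proof}

\section{Scattering along the imaginary axis}

From now on $0<h\le\pi$.

\subsection{The double sine function}
At $E=0$ the system \eqref{eq:uv} is solved by means of
\[
s(x)=\exp\left(-\frac12\int_0^\infty\Big(\frac{\sinh xt}{\sinh(ht/2)\sinh\pi t}-\frac{2x}{\pi ht}\Big)\frac{dt}t\right),\qquad|\Re x|<\pi+\frac h2 .
\]
We use the following facts, for which see \cite[\S III.A]{Ru}. The function $s$ is meromorphic on $\CC$, its zeros and poles are real, and $s(x)s(-x)=1$. Moreover
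\begin{equation}\label{eq:s}
\frac{s(x+h/2)}{s(x-h/2)}=c(x),\qquad\frac{s(x+\pi)}{s(x-\pi)}=2\cos\frac{\pi x}h,\qquad|s(x)|\asymp e^{|y|\Re x/2h},
\end{equation}
the last as $|y|\to\infty$, locally uniformly in $\Re x$ and $h>0$. We put
\[
\sigma(x)=s(x-h/2),\qquad q(x)=s(x-h/4)^2 .
\]
Thus $q$ decays exponentially on vertical lines with $\Re x<h/4$.

Since $1/\sinh t=1/t+\cO(t)$, we have $\log s(x)=h^{-1}\int_0^x\log c+\cO(h|x|)$ for $|\Re x|\le5\pi/6$. So $|q(iy)|\le Ce^{-|y|/8}$ uniformly for small $h$. On the line $\Re x=-2\pi/3$, the $y$-derivative of $\Re\int_0^x\log c$ is $-\arctan(\sqrt3\tanh(y/2))$. Shifting the contour to that line and applying Laplace's method gives
\begin{equation}\label{eq:Lap}
\frac1h\int_\RR q(iy)\,dy=\Big(\frac{2\pi}{\sqrt3\,h}\Big)^{1/2}e^{-S(0)/h}(1+o(1)),\qquad h\to0 .
\end{equation}
Up to normalization this is the integral that Andersen--Kashaev \cite{AK} attach to the figure-eight knot.

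\subsection{Scattering data}
The substitution
\begin{equation}\label{eq:sub}
\psi(x)=\big(\sigma(x)^{-1}\eta_1(x-\tfrac{3h}4),\ \sigma(x)\,\eta_2(x-\tfrac h4)\big)^T
\end{equation}
turns \eqref{eq:uv} into
\begin{equation}\label{eq:ZS}
\eta(x+\tfrac h2)-\eta(x-\tfrac h2)=E\,\mathsf q(x)\eta(x),\qquad\mathsf q(x)=\begin{pmatrix}0&q(x)\\-q(-x)&0\end{pmatrix}.
\end{equation}
Call a solution \emph{admissible} if it is holomorphic for $|\Re x|<3h/4$ and bounded in every smaller strip. Admissible solutions correspond exactly to bounded solutions on $i\RR$ of
\begin{equation}\label{eq:int}
\eta(x)=\xi+\frac Eh\int_{i\RR}\frac{\mathsf q(x')\eta(x')\,dx'}{1+e^{2\pi i(x-x')/h}},\qquad\xi\in\CC^2 .
\end{equation}
Indeed, the right side is holomorphic for $|\Re x|<h/2$. Moving the contour within $|\Re x'|<h/4$ continues it to $|\Re x|<3h/4$, and the residue theorem gives \eqref{eq:ZS}. Conversely, an admissible solution differs from the integral by a bounded entire $h$-periodic function, which is a constant.

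By \eqref{eq:int}, $\eta$ has limits at $\pm i\infty$, uniformly in smaller strips, and $\eta(-i\infty)=\xi$. By \eqref{eq:ZS} this remains true for $\eta_1$ down to $\Re x=-h$, and for $\eta_2$ up to $\Re x=h$. So it holds for both functions in \eqref{eq:sub} when $0\le\Re x\le h$. The equation also continues $\eta$ meromorphically to $\CC$, with real poles only. The resulting $\psi$ is holomorphic for $-\pi<\Re x<\pi+h$.

If $\eta(-i\infty)=0$, each iteration of \eqref{eq:int} gains a factor $e^{y/4}$ at $-i\infty$, until the decay rate of the kernel is reached. The map $\eta\mapsto(\eta_2(-x),\eta_1(-x))$ preserves \eqref{eq:ZS}, so the same is true at the other end. Thus, in the strips just described,
\begin{equation}\label{eq:fast}
\eta(\pm i\infty)=0\ \Longrightarrow\ \eta=\cO(e^{-\beta|y|})\ \text{ as }y\to\pm\infty,\ \text{ for all }\beta<2\pi/h .
\end{equation}

We solve \eqref{eq:int} by Fredholm's series, with respect to the finite measure $|q(iy)|dy$. Apart from the factors $q$, each nonzero minor of the kernel is a product of two determinants $\det(X_j/(X_j+Y_k))$ with $X_j,Y_k>0$. These are at most one in modulus. To see this, order both families decreasingly in Cauchy's formula and use $(X_j-X_k)(Y_j-Y_k)\le(X_j+Y_k)(X_k+Y_j)$ for $j<k$. Let $\Xi(E)$ be the Fredholm determinant, which is even with $\Xi(0)=1$. Let $\Phi$ be the admissible matrix solution with $\Phi(-i\infty)=1$, and put $T=\Phi(+i\infty)$. Then $\Xi$, $\Xi\Phi$ and $\Xi T$ are entire in $E$, and
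\begin{equation}\label{eq:Fred}
|\Xi|+\sup_{i\RR}\|\Xi\Phi\|\le Ce^{C|E|/h}.
\end{equation}

Let $\Psi$ be the matrix solution of \eqref{eq:M} obtained from $\Phi$ by \eqref{eq:sub}. Its determinant is $h$-periodic, entire and bounded, so $\det\Psi=\det T=1$. Equation \eqref{eq:ZS} is invariant under the reflection above, under complex conjugation, and under $(E,\eta_1,\eta_2)\mapsto(-E,\eta_1,-\eta_2)$. These symmetries give
\begin{equation}\label{eq:T}
T=\begin{pmatrix}a^\#&ib\\-ib&a\end{pmatrix},\qquad a^\#(E)=\overline{a(\bar E)},\qquad aa^\#=1+b^2 ,
\end{equation}
where $a$ is even, $a(0)=1$, and $b$ is odd and real on $\RR$. They also give
\begin{equation}\label{eq:real}
\overline{\Psi(x)}=\Psi(x)T^{-1},\qquad x,E\in\RR .
\end{equation}
By \eqref{eq:int}, $\partial_Eb(0)$ is the left side of \eqref{eq:Lap}.

\subsection{The monodromy matrix}
Put
\[
\tilde c(x)=\frac{\sigma(x)}{\sigma(x-2\pi)}=2\sin\frac{\pi(x-\pi)}h,\qquad w(x)=-e^{-2\pi i(x-\pi)/h},
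\]
so that $\tilde c^2=w+2+w^{-1}$.

\begin{lemm}\label{l:monodromy}
If $\Phi$ is regular at $E$, there is a matrix $\cM_0$, independent of $x$, such that
\[
\tilde c(x)\,\Psi(x-2\pi)^{-1}\Psi(x)=\cM(w):=w\,T^{-1}PT+\cM_0+w^{-1}P .
\]
\end{lemm}

\begin{proof}
Since $M(x-2\pi)=-M(x)$, the left side is $h$-periodic. In the strip $\pi\le\Re x<\pi+h$, the only singularity of $\Psi(x-2\pi)^{-1}\Psi(x)$ is at most a simple pole at $\pi$, and $\tilde c$ cancels it. So the left side is holomorphic in $w\ne0$.

Let $T_+=T$ and $T_-=1$. We have $M/c=P+\cO(e^{-|y|})$ and $\sigma(x+h)=c(x)\sigma(x)$. Also $\sigma^{\pm2}=\cO(e^{|y|/2})$ for $0\le\Re x\le h$. Starting from \eqref{eq:sub} in this strip and applying \eqref{eq:M} repeatedly, we find that as $y\to\pm\infty$
\begin{equation}\label{eq:prop}
\sigma^{-1}\Psi\to PT_\pm\quad(\Re x\ge h),\qquad\sigma\Psi^{-1}\to T_\pm^{-1}P\quad(\Re x\le0),
\end{equation}
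locally uniformly in $\Re x$. So for $h\le\Re x\le2\pi$ the left side is $\tilde c^2(T_\pm^{-1}PT_\pm+o(1))$. Liouville's theorem completes the proof.
\end{proof}

\subsection{Zeros and poles}
The next three lemmas are energy estimates on a vertical line $\Re x=x_0$. On that line $\overline{F(x)}$ agrees with the holomorphic function $F^\star(x)=\overline{F(2x_0-\bar x)}$, so contours can be shifted. Integrals and norms are with respect to $dy$, and we write $F_\pm=F(\cdot\pm h/2)$. If $F$ decays, then
\begin{equation}\label{eq:shift}
\int F(x\pm h)\overline{F(x)}=\|F_\pm\|^2,\qquad\|F\|^2=\int F_+\overline{F_-}.
\end{equation}

\begin{lemm}\label{l:poles}
If $\Xi(E)=0$, then $\lambda\in[9,\infty)$.
\end{lemm}

\begin{proof}
There is an admissible $\eta\ne0$ with $\eta(-i\infty)=0$. Multiply the corresponding $u$ and $v$ by $e^{i\pi x/h}$. This changes both minus signs in \eqref{eq:uv} to plus signs. By \eqref{eq:fast}, $u(x-h)$ and $v(x)$ become $\cO(e^{-|y|/2})$ for $0\le\Re x\le h$. On the imaginary axis, with $j=\int v\bar u$, we get
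\[
A_1:=\int c|v|^2+\|v_+\|^2=E\bar j,\qquad A_2:=\int c|u|^2+\|u_-\|^2=Ej .
\]
Now $c\ge2$ there, and also $j=\int v_+\overline{u_-}$. Hence
\[
3|j|\le\|c^{1/2}u\|\,\|c^{1/2}v\|+\|u_-\|\,\|v_+\|\le(A_1A_2)^{1/2}.
\]
As $\lambda|j|^2=A_1A_2>0$, the claim follows.
\end{proof}

\begin{lemm}\label{l:zeros}
The function $b$ has no zeros with $\Re\lambda>0$.
\end{lemm}

\begin{proof}
Let $b(E)=0$ with $E\ne0$. We first find a solution $\psi\ne0$, coming from an admissible $\eta$, such that
\begin{equation}\label{eq:decay}
\psi=\cO(|\sigma|^{-1})\quad\text{as }|y|\to\infty,\ \text{ locally uniformly for }\Re x\le2\pi .
\end{equation}
Suppose that $\Phi$ is regular at $E$. As $T$ is diagonal, Lemma \ref{l:monodromy} gives $\Psi(x)e_1=\tilde c^{-1}\Psi(x-2\pi)\cM_0e_1$. By \eqref{eq:prop} this solution satisfies \eqref{eq:decay}.

Suppose instead that $\Phi$ has a pole at $E$. Then $E$ is real, and $|a|^2=1+b^2$ shows that $T$ is regular there. So a nonzero column of the leading Laurent coefficient of $\Phi$ is admissible and vanishes at both $\pm i\infty$. Take $\beta=2\pi/h-\frac12$ in \eqref{eq:fast} and propagate as in \eqref{eq:prop}. This gives $\psi=\cO(e^{-\beta|y|}|\sigma|)$ for $\Re x\ge h$, and $\psi=\cO(|\sigma|^{-1})$ for $\Re x\le h$. So \eqref{eq:decay} holds again.

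By the first equation in \eqref{eq:uv}, we even have $v=\cO(e^{-|y|}|\sigma|^{-1})$ for $\Re x\le2\pi-h$. Eliminating $u$ gives
\[
(c(x)^2+1-\lambda)v(x)=c(x)v(x+h)+c(x-h)v(x-h),\qquad v\not\equiv0 .
\]
Multiply by $\bar v$ and integrate over $\Re x=2\pi/3$. Since $h\le\pi$, the two bounds on $v$ make all the integrals converge and justify the shifts that lead to
\[
\int(c^2+1-\lambda)|v|^2=\int c_-\,\big(|v_+|^2+|v_-|^2\big).
\]
On this line $\Re c^2=2-\cosh y\le1$ and $\Re c_-=2\cos(\frac\pi3-\frac h4)\cosh\frac y2\ge1$. By \eqref{eq:shift}, $(2-\Re\lambda)\|v\|^2\ge2\|v\|^2$.
\end{proof}

By \eqref{eq:Fred}, $\Xi$ and $\Xi b/E$ are entire of order at most $\frac12$ in $\lambda$. Hadamard's theorem and the last two lemmas give
\begin{equation}\label{eq:prod}
b=C_hE^k\,\frac{\prod_j(1-\lambda/\mu_j)}{\prod_j(1-\lambda/\lambda_j)},\qquad\Re\mu_j\le0,\quad\lambda_j\ge9,\quad k\ge1 .
\end{equation}
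For small $h$, \eqref{eq:Lap} shows that $k=1$ and $C_h\ge e^{-C/h}$. For $0<E<3$ the number $b$ is real, nonzero and continuous in $h$. It is therefore positive for all $h\le\pi$. By \eqref{eq:prod}, $b/E$ is then nondecreasing on $0<E<3$.

\begin{lemm}\label{l:Schur}
If $h$ is small, $\Im E>0$ and $\Re E\ge Ch$, then $|a|^2\ge1+|b|^2$.
\end{lemm}

\begin{proof}
Take $\eta=\Phi e_2$ and $x_0=0$. Put $j=\int q\eta_2\bar\eta_1$. Shifting contours by $\mp h/4$, and keeping the horizontal sides, gives
\[
\Im\int\big(\eta_k(x+\tfrac h2)-\eta_k(x-\tfrac h2)\big)\overline{\eta_k(x)}=-\tfrac h2\big[\,|\eta_k|^2\big]_{-i\infty}^{+i\infty}.
\]
By \eqref{eq:ZS} the integral is $Ej$ for $k=1$, and $-E\bar j$ for $k=2$. Hence
\[
|a|^2-1-|b|^2=\tfrac4h\Im E\,\Re j .
\]

It remains to show that $\Re j\ge0$. Let $F=vu^\star=(q\eta_2\eta_1^\star)(\cdot-h/4)$. Then $j=\int F$, and $F=\cO(e^{|y|/2})$ for $0\le\Re x\le h$. On the imaginary axis \eqref{eq:uv} gives
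\[
F(x+h)=(cv-Eu)\overline{(cu-Ev)}=c^2F+|E|^2\bar F-c\,(\bar E|v|^2+E|u|^2).
\]
Multiply by $\chi=(c^2+|E|^2-1)^{-1}=\cO(e^{-|y|})$, integrate, shift the left side, and take real parts. The result is
\[
\Re j=\Re E\int\chi c\,(|u|^2+|v|^2)+\Re\int\big(\chi(x-h)-\chi(x)\big)F .
\]
On the axis $|\chi(x-h)-\chi(x)|\le Ch\chi(x)$, so the right side is nonnegative.
\end{proof}

\section{Density of states}

We first show that the monodromy matrix is the transfer matrix of the quantum walk. Let $K$ and $Z$ be given by \eqref{eq:KZ}, with the coefficients \eqref{eq:T}. Put
\[
G=\begin{pmatrix}-ib&0\\a^\#&1\end{pmatrix},\qquad G'=\begin{pmatrix}0&1\\-ib&a\end{pmatrix},\qquad\text{so that }\ G'G=K .
\]
The columns of $G$ are $T^{-1}e_2$ and $e_2$. Those of $G'^{-1}$ are $T^{-1}e_1/(ib)$ and $-e_1/(ib)$. So \eqref{eq:real} shows that, for real $x$ and $E$,
\begin{equation}\label{eq:conj}
\text{the two columns of $\Psi G$ are complex conjugate, as are those of $\Psi G'^{-1}$.}
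\end{equation}

\begin{prop}\label{p:normal}
If $\Xi b\ne0$, then $\cM(w)=b^{-2}GZ(w)G'$. In particular,
\begin{equation}\label{eq:M0}
\cM_0=\begin{pmatrix}1&i(a-(a^\#)^2)/b\\ i(a^\#-a^2)/b&(a^3+(a^\#)^3-2-b^2)/b^2\end{pmatrix}.
\end{equation}
\end{prop}

\begin{proof}
We have $T^{-1}PT=Ge_1e_2^TG'$, $P=Ge_2e_1^TG'$ and $\det G\det G'=b^2$. Hence
\[
b^2G^{-1}\cM(w)G'^{-1}=\begin{pmatrix}m_1&b^2w+m_3\\b^2w^{-1}+m_4&m_2\end{pmatrix}.
\]
The $m_j$ are even in $E$. By \eqref{eq:Fred} they are quotients of entire functions of exponential type. The determinant of this matrix is $b^2(w+2+w^{-1})$, which forces $m_3=m_4=-1$ and $m_1m_2=(aa^\#)^2$. It remains to prove that the function $m_2/a^2=(a^\#)^2/m_1$ equals one.

For real $E$, \eqref{eq:conj} gives $m_1=\overline{m_2}$, so this function has modulus one on $\RR$. A pole at a nonreal $E$ would require $a=m_1=0$, and hence $b^2=-1$. Then $\cM(w)e_2=(1+w^{-1})e_2$, so that $|\Psi(x)e_2|=|\Psi(x-2\pi)e_2|$ for real $x$. This produces a bounded nonzero solution of $Q_h\psi=E\psi$, which is impossible for $E\notin\RR$.

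So $m_2/a^2$ is entire, and by reflection in $\RR$ it has no zeros. An entire quotient of functions of exponential type is of exponential type. Being even and zero-free, $m_2/a^2$ is therefore constant. Finally, $(\cM_0)_{21}=i(a^\#-m_2)/b$ is regular at $E=0$, so the constant is one.
\end{proof}

Let $\gamma=4\pi^2/h$ and $w_1=w(x)$, so that $w_k=w(x-2\pi(k-1))$. As $x$ runs over $[0,h)$, $w_1$ runs once around the circle. Hence the two means $\langle\cdot\rangle$ of \S2 agree. In the notation of \S\ref{s:eff}, $M_n=\Psi(x'+2\pi n)\Psi(x)^{-1}$. Applying Lemma \ref{l:monodromy} $n$ times, and writing $\tilde c_k=\tilde c(x-2\pi(k-1))$, we get
\begin{equation}\label{eq:renorm}
M_n=\pm\frac{\Psi(x')\cM(w_n)\cdots\cM(w_1)\Psi(x)^{-1}}{\tilde c_1\cdots\tilde c_n}
=\pm\frac{\Psi(x')G'^{-1}\,\Pi_n\,(\Psi(x)G)^{-1}}{b^{2n}\,\tilde c_1\cdots\tilde c_n}.
\end{equation}
The sign does not depend on $E$. Since $\langle\log|\tilde c_k|\rangle=0$, \eqref{eq:Th} becomes
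\begin{equation}\label{eq:Lyap}
\frac{2\pi}hL_h(\lambda)=\lim_{n\to\infty}n^{-1}\langle\log\|\Pi_n\|\rangle-2\log|b|,\qquad\lambda\notin[0,9],\quad\Xi\ne0,\quad b\ne0 .
\end{equation}
Taking arguments in \eqref{eq:renorm}, in place of moduli, gives the main result.

\begin{theo}\label{t:exact}
Let $0<h\le\pi$. For $0\le\lambda<9$ define continuous functions $\phi$ and $\theta$ by
\[
a(\sqrt\lambda)=e^{-i\phi/3}/\cos\theta,\qquad b(\sqrt\lambda)=\tan\theta,\qquad\phi(0)=\theta(0)=0 .
\]
Then $\theta$ is strictly increasing with values in $[0,\pi/2)$, and
\[
N_h(\lambda)=\frac h{2\pi}\,\cN_{4\pi^2/h}\big(\phi(\lambda),\theta(\lambda)\big),\qquad0<\lambda<9 .
\]
Together with \eqref{eq:red}, this gives $\rho_B(f)$ for every $f\in C_{\rm c}(\RR)$.
\end{theo}

\begin{proof}
The claim about $\theta$ was proved after \eqref{eq:prod}. Fix $0<E_0<E_1<3$, and let $[\,\cdot\,]$ denote the increment of a continuous function as $E$ goes from $E_0$ to $E_1$. Take $\psi=\Psi e_2=\Psi Ge_2$. We compute $[\arg v(x+\ell h)]$ in two ways, with errors uniform in $x$ and $n$.

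By \eqref{eq:conj}, the second row of $\Psi(x')G'^{-1}$ has the form $(\bar\zeta,\zeta)$. Here $\zeta$ is continuous and nonzero on $[0,h]\times[E_0,E_1]$. By \eqref{eq:renorm} and \eqref{eq:w1}, $v(x+\ell h)$ is a nonzero real multiple of $a^{3n+1}D_n\zeta(1+\varrho\bar\zeta/\zeta)$, with $|\varrho|<1$. Thus
\[
[\arg v(x+\ell h)]=-[n\phi-\Im\log D_n]+\cO(1).
\]

On the other hand, $\det(\psi,\bar\psi)=ib$ by \eqref{eq:real}. So $v(x)\ne0$, and $\mu=u(x-h)/v(x)$ has positive imaginary part. Up to a factor independent of $E$, the ratio $v(x+\ell h)/v(x)$ equals
\[
\det(E-Q^{(n)})\,\mu\,(\mu^{-1}+R),\qquad R=(E-Q^{(n)})^{-1}_{11}\in\RR .
\]
The last factor stays in the lower half-plane. At each eigenvalue of $Q^{(n)}$, $R$ jumps from $-\infty$ to $+\infty$. Hence
\[
[\arg v(x+\ell h)]=-\pi\tr\mathbf 1_{[E_0,E_1]}(Q^{(n)})+\cO(1).
\]
Average over $x$, divide by $\pi n$, and use \eqref{eq:w3}. This gives $\frac{2\pi}h[N_h]=[\cN_\gamma(\phi,\theta)]$.

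It remains to let $E_0\to0$. At $E=0$ the matrix $\cM_0$ is diagonal. So by \eqref{eq:M0}, $(1-e^{-i\phi}/\cos\theta)/\tan\theta\to0$, that is, $\phi/\theta\to0$. The principal logarithm of $e^{i\phi}W_\gamma(\theta)$ is then $i\theta(Q_\gamma+o(1))$ in norm. The spectral measure of $Q_\gamma$ is symmetric and has no atoms. Therefore $\cN_\gamma(\phi,\theta)\to\frac12\tau\sgn Q_\gamma=0=N_h(0)$.
\end{proof}

\section{Semiclassical asymptotics}

In this section $\lambda$ is the independent variable. A family $F_h$ is a \emph{symbol} in an open set if, on each compact subset, it is holomorphic for small $h$ and has a uniform expansion $F_h\sim F^{(0)}+h^2F^{(1)}+h^4F^{(2)}+\cdots$. We call $F^{(0)}$ the principal part.

\begin{lemm}\label{l:prop}
Let $F_h$ be holomorphic, and polynomially bounded in $1/h$, on compact subsets of a connected open set. If $F_h$ has a uniform expansion in powers of $h^2$ on one segment $\omega$ in that set, then it is a symbol in the whole set.
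\end{lemm}

\begin{proof}
By the two-constants theorem, a polynomially bounded holomorphic family is $\cO(h^k)$ on a given compact set, provided that it is $\cO(h^{k'})$ on $\omega$ with $k'$ large enough. A fixed linear combination $\tilde F_h$ of $F_h,F_{h/2},\dots,F_{h/2^{k'}}$ equals $F^{(0)}+\cO(h^{k'})$ on $\omega$. So $\tilde F_h-\tilde F_{h/2}=\cO(h)$ on the compact set, and $\tilde F_{2^{-j}}$ converges there. This extends $F^{(0)}$ holomorphically. Applying the same argument to $(F_h-F^{(0)})/h^2$, and so on, extends every coefficient. The first sentence then bounds the remainders.
\end{proof}

\begin{theo}\label{t:asym}
As $h\to0$ the following hold.

\noindent{\rm(i)} $p:=h\log\tan\theta$ is a symbol near $(0,9)$. Its principal part is $p_0=\sgn(\lambda-1)S(\lambda)$, and $p_0'>0$.

\noindent{\rm(ii)} $h\phi$ is a symbol near $[0,9]\setminus\{1\}$, with principal part $2\pi^2N_0$.

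\noindent{\rm(iii)} There are symbols $r_0,r_1,r_9$, defined near $\lambda=0,1,9$ respectively, such that in these neighbourhoods
\begin{gather}
\tan\theta=\frac{\sqrt{2\pi\nu_-}\;h^{-\nu_-}}{\Gamma(\nu_-+1)}\,e^{r_0/h},\label{eq:at0}\\
\phi=\frac{r_1}h+\frac{3p}{\pi h}\log\frac1h-3\arg\Gamma\Big(\frac12+\frac{ip}{\pi h}\Big),\label{eq:at1}\\
\cot\theta=\frac{\sqrt{2\pi}\;h^{-\nu_+}}{\Gamma(\nu_++\frac12)}\,e^{r_9/h}.\label{eq:at9}
\end{gather}
\end{theo}

\begin{proof}
Let $\Omega=\{\Re\lambda>0\}\setminus[9,\infty)$ and $\Omega_+=\Omega\cap\{\Im\lambda>0\}$. All estimates are locally uniform.

\smallskip\noindent\textbf{A priori bounds.}
We use \eqref{eq:Fred} and the Borel--Carath\'eodory inequality. Since $\Xi(0)=1$, Lemma \ref{l:poles} gives $\log\Xi=\cO(1/h)$ off $[9,\infty)$. So $|a|$ and $|b/E|$ are at most $e^{C/h}$ there. By \eqref{eq:prod}, $b\ge e^{-C/h}$ at $\lambda=1$. Hence $p=h\log b$ is bounded in $\Omega$, by Lemma \ref{l:zeros}.

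By Lemma \ref{l:Schur}, $g=h\log a$ continues from $(0,9)$ to any compact part of $\Omega_+$ for small $h$, and $\Re g\ge\max(0,\Re p)$. Since $|\cN_\gamma-\phi/\pi|\le1$, Theorem \ref{t:exact} gives
\begin{equation}\label{eq:gb}
g=\max(0,p)-\tfrac{2\pi^2i}3N_h+\cO(h)\quad\text{on }(0,9).
\end{equation}

\smallskip\noindent\textbf{Principal parts.}
Take a sequence $h\to0$ along which $p$ converges in $\Omega$, say to $p_0$. The function $e^g$ is bounded on $\Omega_+\cup(0,9)$, and it converges on $(0,9)$ by \eqref{eq:gb}. By the two-constants theorem, $g$ converges to some $g_0$ on $\Omega_+\cup(0,9)$. Both $g_0$ and $g_0-p_0$ have nonnegative real part. Neither is constant, by \eqref{eq:gb}. So both real parts are positive in $\Omega_+$.

Every sequence has such a subsequence. Hence $(1+|b|)/|a|=\cO(e^{-1/Ch})$ in $\Omega_+$, and consequently $a^{-3}Z(w)K=P+\cO(e^{-1/Ch})$. Matrices this close to $P$ preserve a cone around $e_2$, so \eqref{eq:Lyap} gives
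\begin{equation}\label{eq:key}
2\pi L_h=\Re(3g-2p)+\cO(e^{-1/Ch})\quad\text{in }\Omega_+ .
\end{equation}
Passing to the limit, and then to the real axis, we get
\[
2\pi L_0=3\max(0,p_0)-2p_0\quad\text{on }(0,9).
\]
By \eqref{eq:L0}, $p_0(1)=0$ and $p_0\not\equiv0$. By \eqref{eq:prod},
\[
\frac{p'}h=\frac1{2\lambda}+\sum_j\Re\frac1{\lambda-\mu_j}+\sum_j\frac1{\lambda_j-\lambda}\quad\text{on }(0,9).
\]
Each term is positive and varies by a bounded factor on a compact subinterval. Thus $p_0'>0$ throughout $(0,9)$. It follows that $p_0=\sgn(\lambda-1)S$, for every subsequence.

\smallskip\noindent\textbf{Continuation across the real axis.}
We now know that $b$ is exponentially small near $(0,1)$, and that $1/b$ is exponentially small near $(1,9)$. We claim the same in fixed discs around $0$ and $9$. By monotonicity, $b/E$ is exponentially small on $[0,\frac12]$, and $1/b$ is exponentially small on $[8,9)$. By the two-constants theorem it is enough to have bounds $e^{C/h}$ in discs around the end points.

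For $b/E$ we have such a bound already. The functions $1/b=\Xi/(\Xi b)$ and $a/b=\Xi a/(\Xi b)$ are holomorphic for $\Re\lambda>0$, by Lemma \ref{l:zeros} and because $|a/b|^2=1+b^{-2}$ on the real axis. Their numerators and denominator are at most $e^{C/h}$, and $\Xi b\ge e^{-C/h}$ at $\lambda=8$. The Poisson--Jensen formula then bounds both quotients by $e^{C/h}$ near $9$. This proves the claim.

The identities $aa^\#=1+b^2$ and $(a/b)(a^\#/b)=1+b^{-2}$ now give lower bounds for $|a|$ and $|a/b|$. So $g$ extends to a bounded holomorphic family near $[0,1)$, and $g-p$ extends likewise near $(1,9]$.

\smallskip\noindent\textbf{Proof of (i) and (ii).}
By \S\ref{s:eff} and Lemma \ref{l:prop}, $\int\log(\lambda-\mu)\,dN_h(\mu)$ is a symbol in $\Omega_+$. By \eqref{eq:key} so is $3g-2p$, after subtracting a bounded imaginary constant. By Lemma \ref{l:prop} this remains true near $(0,1)$. On that interval the real part is $-2p+\cO(e^{-1/Ch})$. A further use of Lemma \ref{l:prop} shows that $p$ is a symbol in $\Omega$, which proves (i).

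It follows that $g'$ is a symbol in $\Omega_+$, and hence near $[0,1)$. As $g(0)=0$, the same holds for $g$. Then $g-p$ is a symbol in $\Omega_+$, and hence near $(1,9]$. On the real axis $h\phi=-3\Im g=-3\Im(g-p)$. With \eqref{eq:gb}, this proves (ii).

\smallskip\noindent\textbf{The van Hove energy.}
In a small disc around $1$ the function $p$ is univalent, and $\Im p$ has the sign of $\Im\lambda$. Put
\[
a_1=\sqrt{2\pi}\,e^{p/2h}\,h^{ip/\pi h}\big/\,\Gamma\big(\tfrac12-\tfrac{ip}{\pi h}\big).
\]
Neither $a$ nor $a_1$ vanishes in the closed upper half-disc. On the diameter $|a_1|^2=1+e^{2p/h}=|a|^2$. So $r_1=3i(g-h\log a_1)$ extends to the disc by reflection. Stirling's formula shows that $r_1$ is polynomially bounded, and that it is a symbol in the upper half-disc. Lemma \ref{l:prop} gives \eqref{eq:at1}.

\smallskip\noindent\textbf{The Dirac energy.}
In a small disc around $0$ we have $a^2/a^\#=e^{-2\pi i\hat\nu}$, where $\hat\nu=\nu_-+\frac i{4\pi}\log(1+b^2)$. Both $h\nu_-$ and $h\hat\nu$ are univalent there, by (ii). By \eqref{eq:M0}, $(a^\#-a^2)/b$ is holomorphic in $E$. So every zero of $b/E$ in the disc is simple, and at such a zero $\nu_-=\hat\nu\in\ZZ$. This integer is negative, by \eqref{eq:prod}.

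Conversely, suppose that $\hat\nu$ is a negative integer but $b\ne0$. Then $a^\#=a^2$ and $a^3=1+b^2$, so \eqref{eq:M0} gives $\cM_0=\left(\begin{smallmatrix}1&-iab\\0&2+b^2\end{smallmatrix}\right)$. Thus $\|\cM(w)\|\le C$ for $|w|=1$, and $L_h(\lambda)\le Ch$ by \eqref{eq:Th} and \eqref{eq:renorm}. Since $\Re\lambda\le-h/C$, this contradicts \eqref{eq:Lbig}.

Hence $F=b\,h^{\nu_-}\Gamma(\nu_-+1)/\sqrt{2\pi\nu_-}$ is holomorphic and zero-free in the disc. On a curve where $|\nu_-|$ equals a half-integer of size $1/h$, we have $\log|F|\le C|\log h|/h$. The same bound then holds inside the curve. On a segment of the positive axis, Stirling's formula with (i) and (ii) expands $r_0=h\log F$ in powers of $h^2$. The Borel--Carath\'eodory inequality gives $r_0=\cO(|\log h|)$, and Lemma \ref{l:prop} gives \eqref{eq:at0}.

\smallskip\noindent\textbf{The band edge.}
Continue $\phi$ and $\theta=\operatorname{arccot}(1/b)$ to real $\lambda$ slightly above $9$. Away from the zeros of $\Xi$, \eqref{eq:w2} and \eqref{eq:Lyap} give
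\[
\exp\tau\log|1-e^{i\phi}W|=|\cos\theta|\sin^2\theta\;e^{2\pi L_h/h}.
\]
The spectral measure of $W$ has mass one within $\cO(1/|b|)$ of each of the two points $\pm ie^{-i\gamma/2}$. So the left side is $2|\cos\pi\nu_+|+\cO(1/|b|)$, and
\[
2|b\cos\pi\nu_+|=\sin^3\theta\;e^{2\pi L_h/h}+\cO(1).
\]
Thus $b\cos\pi\nu_+$ has no poles near $9$. By \eqref{eq:Lbig} it has no zeros there with $\lambda\ge9+h/C$. Also $\nu_+(9)=\cO(h)$, by (ii). Consequently the zeros of $1/b$ near $9$ are simple, and they are exactly the points $\nu_+=-\frac12,-\frac32,\dots$. The argument used for $r_0$ now gives \eqref{eq:at9}.
\end{proof}

\begin{rem}
Since $N_0'(0)=1/(\sqrt3\pi)$, Theorem \ref{t:asym} and \eqref{eq:Lap} give $\phi/\theta\sim E/\varepsilon$ for $E=\cO(\varepsilon)$, where $\varepsilon=(\sqrt3h/2\pi)^{1/2}e^{-S(0)/h}$. As in the last step of the proof of Theorem \ref{t:exact}, it follows that
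\[
\tfrac{2\pi}hN_h(\varepsilon^2\lambda)-N_{4\pi^2/h}(\lambda)\to0 .
\]
So the zeroth Landau band is asymptotically a copy of the whole density of states at flux $4\pi^2/h$, scaled by $\varepsilon$. For $2\pi/h\in\ZZ$, the half-width $3\varepsilon$ of this copy is the value found numerically in \cite{Ha}.
\end{rem}

\section{Landau levels}

Put $t=\min(\theta,\frac\pi2-\theta)$. Theorem \ref{t:asym} and the estimate $\Re\frac{\Gamma'}\Gamma(\frac12+iy)=\log(1+|y|)+\cO(1)$ give
\begin{equation}\label{eq:sizes}
\phi'\asymp\frac1h\log\Big(2+\frac1{|\lambda-1|+h}\Big),\qquad t\asymp e^{-S/h},\qquad\theta'\le\frac{Ct}h .
\end{equation}
The first estimate holds on $[0,9]$, and the other two on compact subsets of $(0,9)$.

We call the atoms of \eqref{eq:Landau}, apart from $m\delta_1$, the \emph{levels}. By \eqref{eq:steps} and $\nu_+(9)=\cO(h)$, the distribution function $N^{\rm L}$ equals $\frac h{2\pi}\cN_\gamma(\phi,0)$ for $\lambda<1$ and $\frac h{2\pi}\cN_\gamma(\phi,\frac\pi2)$ for $\lambda>1$, away from the levels. In particular $m=\cO(1)$ and $|N_h-N^{\rm L}|\le h/\pi$.

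\begin{lemm}\label{l:band}
Fix $\delta>0$ and a large $C_0$, and let $h$ be small. Let $\lambda_*\in[\delta,9-\delta]$ be a level with $|\lambda_*-1|\ge C_0h$. Let $d\in\{1,2\}$ be its weight in \eqref{eq:Landau}, and put $\varepsilon_*=t(\lambda_*)/\phi'(\lambda_*)$.

Between the midpoints to the neighbouring levels, $dN_h$ has mass exactly $dh/2\pi$ and is carried by the band $|\lambda-\lambda_*|\le C\varepsilon_*$. For $0<\kappa<\frac12$, any subinterval of the band of length $\kappa\varepsilon_*$ has mass at most $Ch/|\log\kappa|$. The constant $C$ does not depend on $C_0$ or $\kappa$.
\end{lemm}

\begin{proof}
By Theorem \ref{t:exact} and Lemma \ref{l:mono}, $N_h(\lambda)=N^{\rm L}(\lambda)$ in this region unless $\phi(\lambda)$ is within $3t(\lambda)$ of its value at a level. By \eqref{eq:sizes}, $t$ and $\phi'$ vary by bounded factors between consecutive levels, and $t$ is small if $C_0$ is large. This proves the first claim.

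Let $\phi_0,\theta_0$ be the values at a point of the subinterval, and let $t=t(\lambda_*)$. Over the subinterval $\phi$ and $\theta$ change by $\cO(\kappa t)$. So by Lemma \ref{l:mono} its mass is at most $\frac h{2\pi}\mathsf m$, where $\mathsf m$ is the spectral measure of $W_\gamma(\theta_0)$ on an arc of length $C\kappa t$ around $e^{-i\phi_0}$. A part of the spectrum of mass $d$ lies within $Ct$ of $e^{-i\phi_0}$, and the rest stays away from that point. Hence \eqref{eq:w2} gives
\[
d\log t-C\le\log(\cos\theta_0\sin^2\theta_0)\le\tau\log|1-e^{i\phi_0}W_\gamma(\theta_0)|\le d\log t+\mathsf m\log\kappa+C .
\]
Thus $\mathsf m\le C/|\log\kappa|$.
\end{proof}

\begin{theo}\label{t:Landau}
Let $I$ be a bounded open interval which meets a Hill band, and let $0<\alpha\le1$. Then \eqref{eq:sharp} holds for small $h$. The lower bounds in \eqref{eq:sharp} remain true if $\rho_B^{\rm L}$ is replaced by any locally finite sum of point masses whose masses, away from the van Hove energies, are at least $h/(2\pi A)$.
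\end{theo}

\begin{proof}
If $S_I>0$, then $9\Delta^2\ne1$ on $\bar I$. The relevant values of $\lambda$ then lie in one of the intervals $[0,\lambda_I]$ or $[\lambda_I,9]$, not containing $1$. Here $\lambda_I\in(0,9)$ is attained at an end point of $I$, and $S(\lambda_I)=S_I$. If $S_I=0$, put $\lambda_I=1$. Fix $\delta$ with $\delta<\lambda_I<9-\delta$ and $\delta<1$. On $[\delta,9-\delta]$, each of the finitely many relevant maps $\lambda\mapsto z$ in \eqref{eq:red} is bi-Lipschitz.

\smallskip\noindent\textbf{Upper bounds.}
Let $\|f\|_{C^\alpha}\le1$. Consider first the levels in $[0,\delta]$. Since $\theta$ is monotone, the proof of Lemma \ref{l:band} places their bands within $\cO(ht(\delta))$ of them. For $\lambda\ge h/C$, passing to $z$ costs at most a factor $\cO(1/h)$. On the band at $0$ we have $\phi\le3\theta$, and the monotonicity of $b/E$ gives $E=\cO(ht(\delta))$ directly. So these levels contribute $\cO(e^{-\alpha S(\delta)/h})$ to the error. In the same way, the levels in $[9-\delta,9]$ contribute $\cO(e^{-\alpha S(9-\delta)/h})$; their bands lie at distance at least $h/C$ from $9$. Whenever they occur, these terms are exponentially smaller than the right side of \eqref{eq:sharp}.

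Each band of Lemma \ref{l:band} contributes $\cO(h\varepsilon_*^\alpha)$. If $S_I>0$, then $\varepsilon_*\asymp he^{-S(\lambda_*)/h}$ and the spacing of the levels is $\asymp h$. As $S'\ne0$, the sum is dominated by a geometric series, and it is $\cO(h^{1+\alpha}e^{-\alpha S_I/h})$.

Suppose that $S_I=0$. The set $kh\le|\lambda-1|\le(k+1)h$ contains $\cO(\Lambda_k)$ levels, where $\Lambda_k=\log(2+\frac1{kh})=\cO(|\log h|)$. For these levels $\varepsilon_*\le Che^{-k/C}/\Lambda_k$. Summing over $k$ gives $\cO(h^{1+\alpha}|\log h|^{1-\alpha})$.

There remains a window of length $\cO(h)$ around $1$, at whose ends $N_h=N^{\rm L}$. On it both measures have total variation $\cO(h|\log h|)$. Replace $f_\Delta$ there by its piecewise linear interpolation with mesh $\varepsilon=h/|\log h|$, and integrate by parts, using $|N_h-N^{\rm L}|\le h/\pi$. The window contributes
\[
\cO(h|\log h|\,\varepsilon^\alpha+h^2\varepsilon^{\alpha-1})=\cO(h^{1+\alpha}|\log h|^{1-\alpha}).
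\]

\smallskip\noindent\textbf{Lower bounds.}
Let $\rho'$ be a sum of point masses as in the statement, and let $\mathsf u=h/(2\pi A)$. Take a band from Lemma \ref{l:band}, viewed as an interval $\mathsf B$ of energies $z$. Let $\mathsf B'$ and $\mathsf B''$ be the concentric open intervals that are two and three times as long. Suppose that the closure of $\mathsf B''$ lies in $I$. For large $C_0$ the intervals $\mathsf B''$ of different bands are disjoint, and $\mathsf u\le\rho_B(\mathsf B)=\rho_B(\mathsf B'')\le2\mathsf u$.

If $\rho'(\mathsf B')\ge3\mathsf u$, let $f$ be a trapezoidal function equal to $\varepsilon_*^\alpha$ on $\mathsf B'$ and vanishing outside $\mathsf B''$. Then $\rho'(f)-\rho_B(f)\ge\mathsf u\,\varepsilon_*^\alpha$. Otherwise $\rho'$ has at most two atoms in $\mathsf B'$. Let $X$ consist of these atoms and of the complement of $\mathsf B'$, and put $f=\min(\kappa\varepsilon_*,\operatorname{dist}(\cdot,X))^\alpha$. Then $\rho'(f)=0$. For a small fixed $\kappa$, Lemma \ref{l:band} gives $\rho_B(f)\ge\frac12\mathsf u(\kappa\varepsilon_*)^\alpha$. In both cases
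\[
\|f\|_{C^\alpha}\le C,\qquad|\rho_B(f)-\rho'(f)|\ge h\varepsilon_*^\alpha/C .
\]

If $S_I>0$, use one band at distance $\asymp h$ from $\lambda_I$. For this band $\varepsilon_*\asymp he^{-S_I/h}$. If $S_I=0$, use the bands with $2C_0h\le|\lambda_*-1|\le3C_0h$, on a side of the van Hove energy that lies in $I$. There are $\asymp|\log h|$ of them, and each has $\varepsilon_*\asymp h/|\log h|$. Add their test functions with suitable signs. Since the supports are disjoint, the sum has bounded $C^\alpha$ norm. This gives both lower bounds.
\end{proof}

\end{document}
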